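\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bR}{\mathbb R}\newcommand{\bQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cS}{\mathcal S}\newcommand{\cY}{\mathcal Y}
\newcommand{\Lz}{\Lambda_{\geq 0}}
\newcommand{\va}{\vec a}\newcommand{\vb}{\vec b}\newcommand{\vv}{\vec v}
\newcommand{\tel}{\operatorname{tel}}\newcommand{\ind}{\operatorname{ind}}
\newcommand{\id}{\operatorname{id}}\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
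\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Positive-boundary field theories in Floer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that the symplectic cochains with support in a compact subset of a closed semi-positive symplectic manifold form a chain-level field theory, over any ground ring. The operations come from framed curves of every genus, with any number of inputs and any positive number of outputs on each component. In this setting, the result extends the framed $E_2$ structure of Abouzaid, Groman and Varolgunes, which covers genus $0$ curves with one output and at least one input. The action commutes strictly with restriction maps. It is equivariant for the symplectomorphism group when no spherical class of positive area has negative Chern number. Operations with an input are defined over the Novikov ring, and the others lose an arbitrarily small amount of energy. We show that this loss is unavoidable, and that curves without outputs cannot be added. An appendix constructs the field theory on the integral symplectic cochains of a Liouville manifold.
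\end{abstract}
\maketitle

\section{Introduction}

\subsection{Operations in Hamiltonian Floer theory}
Counting solutions of Floer's equation on a surface with $p$ incoming and $q$ outgoing ends gives a map from a $p$-fold to a $q$-fold tensor product of Floer complexes. On cohomology, these maps form a topological field theory \cite{PSS,Sch}. The same holds for symplectic cohomology, provided that each component of the surface has an output \cite{Sei,Rit}.

At the chain level, one wants the moduli spaces of surfaces to act. Abouzaid, Groman and Varolgunes \cite[Theorem 1.4]{AGV} achieved this for genus $0$, $p\geq1$ and $q=1$. Their action is on symplectic cochains with support, and is strictly compatible with restriction maps and symplectomorphisms. They observe in \cite[Remark 1.1]{AGV} that their method should also give higher genus with one output, and they leave open the operations with several outputs, which are composed along several ends at once. Deshmukh \cite[Section 1.4]{Des} records the action of all surfaces with outputs as an expectation. We construct this action in the range of classical transversality.

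Let $\cM(p,q)$ be the space of possibly disconnected framed stable curves, of any genus, with $p$ labelled inputs and $q$ labelled outputs, such that every connected component has an output. As in \cite{KSV} and \cite[Appendix A]{AGV}, a framing consists of a tangent ray at each marked point and, at each node, a pair of rays up to opposite rotations. We also allow connected components which are spheres with one or two marked points; their moduli spaces are a point and a circle respectively. The space $\cM(p,q)$ is a manifold with corners whose interior consists of the smooth curves.

To compose, one attaches outputs to inputs and contracts unstable spheres, adding up the rotation angles. Together with disjoint union, this makes $\cM$ a topological PROP, that is, a symmetric monoidal category whose objects are the natural numbers. Normalised singular chains, with the shuffle product, give a dg PROP
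\[ \cP(p,q)=C_*(\cM(p,q);\bZ). \]
An action of a dg PROP on a complex $A$ assigns to its elements maps $A^{\otimes p}\to A^{\otimes q}$, strictly compatibly with differentials, composition, tensor products and permutations.

\subsection{Symplectic cohomology with support}
Let $\Bbbk$ be a commutative ring. Let $\Lz$ be the Novikov ring of series $\sum c_iT^{\lambda_i}$ with $c_i\in\Bbbk$ and $0\le\lambda_i\to\infty$, let $\Lambda_{>0}$ be the ideal of series with positive exponents, and put $\Lambda=\Lz[T^{-1}]$. Complexes over these rings are $\bZ/2$-graded, and completions are $T$-adic.

An \emph{acceleration datum} for a compact set $K\subset M$ consists of Hamiltonians $H_1<H_2<\cdots$, cofinal among those which are negative on $K$, together with regular almost complex structures and continuation data. We take the continuation Hamiltonians to be increasing, and strictly so over some interval. Following Varolgunes \cite{Var}, $SH^*_M(K)$ is the cohomology of the completed telescope $\widehat{\tel}\,CF(H_n)$.

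Recall that $M^{2N}$ is \emph{semi-positive} if no $A\in\pi_2(M)$ with $\omega(A)>0$ has $3-N\le c_1(A)<0$. This always holds if $2N\le6$. We call $M$ \emph{non-negative} if $\omega(A)>0$ implies $c_1(A)\ge0$; monotone and Calabi--Yau manifolds are examples. We define a space $\cJ$ and a discrete group $G$ as follows.
\begin{itemize}
\item If $M$ is non-negative, $\cJ$ consists of all compatible almost complex structures, and $G$ is the whole symplectomorphism group.
\item If $M$ is only semi-positive, $\cJ=\{J_0\}$ for a compatible $J_0$ whose simple spheres are regular, and $G$ is the stabiliser of $J_0$.
\end{itemize}
In both cases, no $J\in\cJ$ has a holomorphic sphere of negative Chern number. All almost complex structures are taken from $\cJ$.

\subsection{Statement of results}

\begin{thm}\label{thm:main}
Let $M$ be closed and semi-positive. There are a dg PROP $\cE$ over $\bZ$ with an action of $G$, a $G$-invariant map of PROPs $\mu:\cE\to\cP$, and for each compact $K\subset M$ a complex $SC(K)$, which is the completion of a degreewise free complex over $\Lz$, with the following properties.
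\begin{enumerate}
\item $\cE$ is an increasing union of $G$-invariant subcomplexes $\cE^c$, $c\ge0$. The index $c$ is additive under composition and tensor product, and $\cE^0$ is a sub-PROP. The map
\[ \mu:\cE^c(p,q)\to\cP(p,q) \]
is a surjective quasi-isomorphism whenever $c>0$ or $p\ge1$. If $p\geq1$, so is its restriction to the invariants $\cE^c(p,q)^G$.
\item $\cE$ acts on $SC(K)\otimes\Lambda$, with tensor powers completed before $T$ is inverted. For $e\in\cE^c(p,q)$, the operation $T^ce$ maps $SC(K)^{\hat\otimes p}$ to $SC(K)^{\hat\otimes q}$.
\item For $K\subset K'$ there are strictly functorial restriction maps $SC(K')\to SC(K)$, which commute with all of $\cE$. The group $G$ acts by isomorphisms $\psi:SC(K)\to SC(\psi K)$, which commute with restriction and satisfy $\psi\circ e=(\psi e)\circ\psi$.
\item For every acceleration datum there is a chain homotopy equivalence $\widehat{\tel}\,CF(H_n)\to SC(K)$.
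\end{enumerate}
\end{thm}

These operations extend the usual counts of Floer solutions; see Proposition \ref{prop:counts}. Over $\Lambda$, the theorem gives the whole positive-boundary field theory, including the unit, the coproduct and the copairing.

Over $\Lz$, consider any cellular resolution of the part of $\cP$ with $p\ge1$. It can be chosen independently of $M$, and by (1) it lifts to $(\cE^0)^G$. It therefore acts on $SC(K)$, commuting strictly with restriction maps and with $G$. For one output, no resolution is needed:

\begin{cor}\label{cor:operad}
There are complete complexes, naturally quasi-isomorphic to $SC(K)$, on which the operad $\{C_*(\cM(p,1))\}_{p\ge1}$ of framed curves of all genera acts. Restriction maps and elements of $G$ are strict maps of algebras.
\end{cor}

In genus $0$, this is the statement of \cite[Theorem 1.4]{AGV} for these manifolds, with simplicial chains in place of cubical ones. Part (4) holds for every $\Bbbk$, whereas the homotopy equivalence of \cite[Theorem 1.9]{AGV} is proved over fields.

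One might hope for an action of all curves over the Novikov ring. This fails in both of the directions which Theorem \ref{thm:main} omits.

\begin{prop}\label{prop:sharp}
Take $M=S^2$ and $\Bbbk=\bQ$.
\begin{enumerate}
\item No PROP quasi-isomorphic to $\cP$ acts $\Lz$-linearly on a complex with cohomology $SH^*_M(M)$.
\item There are no $\Lz$-linear chain maps $\tr_K:SC(K)\to T^{-c}\Lz$, commuting with restriction, such that $\tr_M$ is a counit up to homotopy for the coproduct on $SC(M)\otimes\Lambda$.
\end{enumerate}
\end{prop}

\begin{rem}
We have not removed the semi-positivity hypothesis. For other closed manifolds, this paper adds nothing to the characteristic $0$ theorem of \cite{AGV}, which uses virtual counts. The hypothesis enters only through Proposition \ref{prop:package}, and the arguments after it are formal. We also do not obtain the full symplectomorphism group when $M$ fails to be non-negative, so the question in \cite[Remark 1.7]{AGV} remains open.
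\end{rem}

\subsection{Earlier work}
From \cite{AGV} we take the idea of using all Floer data at once, the use of split data $H\alpha$ with real weights, and the bar construction as a functorial model for the underlying complex. Subclosed forms $\alpha$ are used as in \cite{Sei,Rit}. Integral bounds on curvature are classical \cite[Chapter 8]{MS}, and an integral monotonicity condition appears in the construction of Fukaya categories with supports \cite{AGV2}. The cohomological unit over the Novikov field is due to Tonkonog and Varolgunes \cite{TV}.

Two recent papers treat all closed manifolds, with different conclusions. Hirschi and Hugtenburg \cite{HH} construct an all-genus chain-level field theory on differential forms, as an $A_\infty$ functor and without supports. Bai and Xu \cite{BX} construct integral Floer complexes, continuation maps and an associative pair-of-pants product.

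\subsection{Strategy and outline}
The construction in \cite{AGV} is an operadic Kan extension, which relies on free algebras. These do not exist for operations with several outputs. We instead keep the ordinary homotopy colimit of Floer complexes, and let $\cE$ consist of all of its natural operations which are built from Floer data and lie over a chain of curves. The method of acyclic models \cite{EM} identifies the homology of $\cE$. This is analogous to the Eilenberg--Zilber operad of Hinich and Schechtman \cite{HiS}.

The argument needs Floer counts which are strictly multiplicative on integral chains. Regular simplices do not suffice, since the shuffle product of regular simplices need not be regular. We use instead chains which are \emph{allowable}, in a sense borrowed from intersection homology \cite{GM}.

Section \ref{sec:data} constructs the spaces of Floer data, and Section \ref{sec:functor} defines the counts. Section \ref{sec:algebra} proves Theorem \ref{thm:main}, and Section \ref{sec:further} proves Corollary \ref{cor:operad} and Proposition \ref{prop:sharp}. Appendix \ref{sec:liouville} treats Liouville manifolds.

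\section{The indexing category of Floer data}\label{sec:data}

\subsection{Objects}
We set $S^1=\bR/\bZ$ and $\omega(X_H,\cdot)=dH$. A pair $(H,J)$, with $H:S^1\times M\to\bR$ non-degenerate and $J\in\cJ$, is \emph{regular} if its simple spheres and Floer trajectories are regular, and every Floer cylinder carrying sphere bubbles has total index at least $3$. Here the cylinder may be trivial, and a sphere contributes $2c_1$ to the index.

By Hofer and Salamon \cite[Section 3]{HS}, for each $J$ whose simple spheres are regular, a dense set of $H$ gives regular pairs. Indeed, for generic $H$ the orbits miss the spheres with $c_1\le1$, and the trajectories of index at most $2$ miss those with $c_1=0$. The complex $CF(H,J)$ is the sum of the orientation lines of all $1$-periodic orbits, tensored with $\Lz$. Trajectories are weighted by $T^{\text{energy}}$.

\begin{defin}
An \emph{object} $a$ consists of a regular pair $(H_a,J_a)$, a weight $w_a>0$, a compact set $L_a$ on which $H_a$ is negative, and an element $g_a\in G$. We write $\cO_K$ for the set of objects with $K\subset L_a$, and $CF(a)=CF(H_a,J_a)$.
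\end{defin}

The group $G$ acts on objects by pushforward, and by left multiplication on $g_a$. The only purpose of $g_a$ is to make this action free. For a sequence $\va=(a_1,\dots,a_p)$, put $CF(\va)=\bigotimes CF(a_i)$.

\subsection{Floer data on surfaces}
A \emph{surface} $\Sigma$ is a finite disjoint union of punctured closed connected Riemann surfaces, with labelled inputs and outputs and an output on each component. It is equipped with disjoint holomorphic ends, $(-\infty,0]\times S^1$ at inputs and $[0,\infty)\times S^1$ at outputs, which extend to slightly longer cylinders. Only the identity automorphism preserves the ends.

A \emph{Floer datum} on $\Sigma$ consists of a $1$-form $\alpha$ with $d\alpha\ge0$ and maps $H:\Sigma\times M\to\bR$ and $J:\Sigma\to\cJ$. It is \emph{modelled on $a$} in a cylindrical region if
\[ \alpha=w_a\,dt,\qquad H=H_a/w_a,\qquad J=J_a \]
there. A datum from $\va$ to $\vb$ is required to be modelled on $a_i$ near the $i$th input end and on $b_j$ near the $j$th output end.

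For $x\in M$, let $R(x)=d(H(\cdot,x)\alpha)$, a compactly supported $2$-form on $\Sigma$. Define the \emph{defect} of the datum by
\[ \kappa=\int_\Sigma\max_{x\in M}\bigl(-R(x)\bigr). \]
It may be negative. It is additive under gluing, and convex in $H$ for fixed $\alpha$.

Let $u$ be a finite energy solution of $(du-X_H\otimes\alpha)^{0,1}=0$, with input orbits $x_i$ and output orbits $y_j$. By Stokes' theorem, its topological energy satisfies
\begin{equation}\label{eq:energy}
\begin{split}
E(u)&:=\int u^*\omega+\sum_j\int_{y_j}H_{b_j}dt-\sum_i\int_{x_i}H_{a_i}dt\\
&=\frac12\int|du-X_H\otimes\alpha|^2+\int R(u)\ \ge\ \frac12\int|du-X_H\otimes\alpha|^2-\kappa .
\end{split}
\end{equation}

\subsection{Simplices of Floer data}
We encode breaking by a version of the Boardman--Vogt construction \cite{BV}.

\begin{defin}
A \emph{$d$-simplex} from $\va$ to $\vb$ is an isomorphism class of smooth families over $\Delta^d$ of surfaces with Floer data, together with finitely many \emph{seams}. A seam consists of an object, a smooth function $r:\Delta^d\to[0,1]$ which is not identically $1$, and a smooth family of germs along $\{0\}\times S^1$ of holomorphic embeddings of $\bR\times S^1$. The circles of the seams are disjoint from each other and from the ends.

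Let $Z$ be the closed subset of the total space formed by the ends, and by the circle of each seam over $\{r\le1/2\}$. The datum must be modelled on the corresponding objects in a neighbourhood of $Z$.
\end{defin}

Simplicial operators act by pulling back, and then deleting the seams with $r\equiv1$.

Fix a continuous non-increasing function $\ell:[0,1]\to[0,\infty]$, finite and smooth on $(0,1]$, with $\ell(0)=\infty$ and $\ell=0$ on $[1/3,1]$. Floer's equation is always posed on the \emph{stretched} surface. This is obtained by inserting at each seam a neck of length $\ell(r)$, modelled on the object of the seam. Stretching does not change $\kappa$. A family is \emph{unbroken} where all the functions $r$ are positive.

To compose simplices of the same dimension, we cut off the matching ends, glue the boundary circles, and record each of these circles as a seam with $r\equiv0$. To obtain identities, we also allow formal components, called \emph{wires}, joining an input to an output with the same label. A wire has zero defect and carries only the constant solutions, of index and energy $0$. Composing with it only relabels an end.

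With disjoint union, we obtain a symmetric monoidal category $\cD$ enriched in simplicial sets, whose objects are finite sequences of objects. For $c\ge0$, let $\cD^c$ consist of the simplices with $\kappa<c$ everywhere, together with those made only of wires. The index $c$ is additive under both operations.

Stabilising the stretched surface gives a symmetric monoidal functor $\pi$ from $\cD$ to the singular simplices of $\cM$. The homotopy
\begin{equation}\label{eq:shrink}
r\mapsto(1-\tau)r+\tau,\qquad \tau\in[0,1],
\end{equation}
deformation retracts $\cD^c(\va,\vb)$ onto its seamless simplices, and is unbroken for $\tau>0$.

A simplex with one input and one output is \emph{straight} if it is a wire, or if its surface is $\bR\times S^1$ and its ends and seams are translates of the standard coordinates in the $\bR$ direction. Straight simplices are closed under composition, and $\pi$ sends them to the identity.

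A \emph{family over a finite complex} $P$ will mean a semi-simplicial map from a finite semi-simplicial set $P$. Such families carry all relative cycles, and all homologies between them. Homotopies are smooth on each prism, and prisms are triangulated in the usual way.

\subsection{The forgetful map}
Fix $K$ and an acceleration datum $(H_n,J_n)$. Choose smooth functions $h_1\le h_2\le\cdots$ on $M$ which are cofinal among the non-negative functions vanishing near $K$. Choose $n_1<n_2<\cdots$ so that $H_n>mh_m-1/m$ for $n\ge n_m$. Put $w_n=m$ for $n_m\le n<n_{m+1}$, and $w_n=1$ for $n<n_1$.

Then $w_n$ is non-decreasing and tends to $\infty$. For every $\varepsilon>0$ and every smooth $h\ge0$ vanishing near $K$, we have
\begin{equation}\label{eq:cofinal}
H_n\ge w_nh-\varepsilon\quad\text{for } n\gg0 .
\end{equation}
Let $b_n\in\cO_K$ be the object $(H_n,J_n,w_n,K,1)$, and let $b_n^q$ be the constant sequence of length $q$.

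A continuation Hamiltonian $H_s$ from $H_n$ to $H_{n+1}$ can be written as $H_s\,dt=(H_s/w(s))\,w(s)dt$, with $w$ non-decreasing from $w_n$ to $w_{n+1}$. It therefore defines a straight vertex $\nu_n$ of $\cD^0(b_n,b_{n+1})$.

\begin{prop}\label{prop:contract}
Let $\va\in\cO_K^p$ and $q\geq1$, and suppose that $c>0$ or $p\ge1$. For $n\gg0$, the map $\pi$ induces an isomorphism
\[ H_*(\cD^c(\va,b_n^q))\cong H_*(\cM(p,q)). \]
For $a\in\cO_K$ and $n\gg0$, the straight part of $\cD^0(a,b_n)$ has the homology of a point.
\end{prop}

\begin{proof}
Choose $\delta>0$, and $h\ge0$ vanishing near $K$, so that $H_{a_i}\le w_{a_i}h-\delta$ for all $i$. Choose $\varepsilon>0$ with $q\varepsilon<p\delta+c$. Take $n$ so large that \eqref{eq:cofinal} holds and $w_n>\sum w_{a_i}$. Then no wires occur, and by \eqref{eq:shrink} we may ignore seams.

Let $\cS$ be the simplicial set of smooth families of surfaces with $p$ inputs and $q$ outputs. The ends compatible with given tangent rays form a contractible space, and $\cM(p,q)$ is homotopy equivalent to its interior. Hence $\cS$ computes the homology of $\cM(p,q)$; compare \cite[Section 2.3]{AGV}. The straight surfaces are parametrised by the distance between their ends, so they form a contractible space. It therefore suffices to prove that every family of surfaces over a finite complex admits Floer data with $\kappa<c$, and that any two choices are homotopic.

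We first choose $\alpha$. On each component, the output weights have a larger sum than the input weights. Prescribe $d\alpha$ to be a non-negative bump form next to one output, whose integral is the difference. By the de Rham theorem, the forms with this differential and the required values near the ends form a non-empty affine space. These spaces form an affine bundle over the finite complex, and we take a section.

Now let $\alpha$ be any admissible family of forms. Choose $\eta>0$ so that $\alpha=w\,dt$ on the collars of width $\eta$ adjacent to the ends. Let $H^\eta$ equal $h$ outside the ends and collars. On each collar, let it interpolate linearly between $h$ and $H_a/w_a$ using a monotone cutoff function, where $a$ labels the end.

Outside the ends and collars we have $R=h\,d\alpha\ge0$. An input collar contributes at most $\max(H_{a_i}-w_{a_i}h)\le-\delta$ to $\kappa$. An output collar contributes at most $\max(w_nh-H_n)\le\varepsilon$. Hence
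\[ \kappa(\alpha,H^\eta)\le-p\delta+q\varepsilon<c. \]
This proves existence.

Given two choices $(\alpha_0,H^0)$ and $(\alpha_1,H^1)$, take $\eta$ small enough for both. By convexity, the linear path from $H^i$ to $H^\eta$, with $\alpha_i$ fixed, has $\kappa<c$. Since $H^\eta$ does not depend on $\alpha$, we can then join $\alpha_0$ linearly to $\alpha_1$. Finally, $\cJ$ is convex in the Cayley chart, so the choice of $J$ exists and is unique up to homotopy.
\end{proof}

\section{The Floer functor}\label{sec:functor}

\subsection{Moduli spaces}
A \emph{stable solution} at a point of a simplex consists of a solution on the stretched surface, chains of Floer cylinders at its ends and infinite necks, and trees of sphere bubbles, subject to the usual stability condition. Its energy and index are the sums over all of these pieces. Indices are Fredholm indices, with no parameters added and no translations divided out. We use the following standard results \cite{FH,HS,MS,Rit,Sch}.

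\begin{itemize}
\item \emph{Compactness.} Suppose that a sequence of data converges smoothly, and that the numbers $r$ converge. Then any sequence of stable solutions of bounded energy has a subsequence converging to a stable solution. The index and energy are eventually those of the limit, and bubbles persist in the limit. The required bound on geometric energy is \eqref{eq:energy}.
\item \emph{Gluing.} Regular broken solutions without bubbles glue uniquely, both at the ends and across long necks. Coherent orientations are compatible with gluing and disjoint union, with Koszul signs.
\end{itemize}

Define the \emph{level} of a stable solution to be its index if it has no bubbles, and its index minus $2$ otherwise. The level cannot increase in a limit. The level of a composite, or of a disjoint union, is at least the sum of the levels of its two parts.

\begin{defin}
A simplex is \emph{$(k,E)$-good} if none of its points carries a stable solution of level less than $-k$ and energy at most $E$. It is \emph{$k$-good} if this holds for every $E$. The corresponding simplicial subsets of $\cD^c(\va,\vb)$ are denoted $\cG_{k,E}$ and $\cG_k$.
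\end{defin}

By compactness, being $(k,E)$-good is preserved by sufficiently small changes of $H$, $J$ and the functions $r$. This need not be true of being $k$-good.

\subsection{Regular Floer data}
An unbroken family is \emph{regular over an open $d$-simplex} if three parametrised spaces are cut out transversely:
\begin{enumerate}
\item the space of solutions $u$;
\item the space of pairs $(z,v)$, where $z\in\Sigma$ and $v$ is a simple $J_z$-sphere of Chern number $0$ with a marked point;
\item the space of triples $(u,z,v)$ such that the marked point of $v$ maps to $u(z)$.
\end{enumerate}
A simplex is \emph{regular} if it is unbroken and regular over each of its open faces. A chain is regular if its simplices are.

The first space has dimension $d+\ind u$. The third has dimension
\[ d+\ind u+2+(2N-4)-2N=d+\ind u-2. \]
Recall that no sphere has negative Chern number, and that the objects are regular. It follows that, over a regular open $d$-simplex, every stable solution has index at least $-d$, and every stable solution with a bubble has index at least $2-d$. In particular, a regular $d$-simplex is $d$-good.

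For a regular $k$-simplex $\sigma$, let $\#\sigma:CF(\va)\to CF(\vb)\otimes\Lambda$ count the solutions of index $-k$, with signs and with weights $T^{E(u)}$. By the preceding estimates, there are finitely many below each energy. The solutions of index $1-k$ form a $1$-manifold. Below each energy, it is compactified by its boundary points over the facets and by the breaking of a single rigid Floer cylinder. Thus
\begin{equation}\label{eq:count}
\#(\partial\sigma)=d\circ\#\sigma-(-1)^k\#\sigma\circ d .
\end{equation}

\begin{lem}\label{lem:generic}
Consider a family in $\cD^c(\va,\vb)$ over a finite complex $P$, unbroken outside a subcomplex $P_0$. There are arbitrarily small perturbations of $(H,J)$, vanishing near $Z$ and over $P_0$, which are regular over every open simplex outside $P_0$.
\end{lem}

\begin{proof}
Choose a closed neighbourhood $W$ of $Z$ on which the data are modelled on objects. Make it so thin that each component of each fibre contains a point outside $W$ where $\alpha\ne0$. This is possible because $\alpha=w\,dt$ next to an output.

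We use perturbations which are smooth over each closed simplex, and vanish on $W$ and over $P_0$. A bump function over an open simplex extends, by induction on skeleta, to such a perturbation. Weighted absolutely convergent sums of a countable dense set of bumps form a Banach space. We show that the three universal moduli spaces are transversely cut out.

Fix $u$ and $z\in\Sigma$. Consider the linearised equation for $u$, restricted to variations vanishing at $z$, together with the variations of $H$. An element of its cokernel satisfies the adjoint equation on $\Sigma\setminus\{z\}$. At a point outside $W$ where $\alpha\neq0$, the term $(X_{\delta H}\otimes\alpha)^{0,1}$ is arbitrary. So the cokernel element vanishes on an open subset of each component, and hence everywhere by unique continuation. Thus variations of $H$ alone make the first space regular, and make evaluation at $z$ a submersion.

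Next consider a simple $J_z$-sphere. If $z$ lies in $W$ or on a neck, or if $\cJ=\{J_0\}$, the sphere is regular by assumption. Otherwise $J_z$ can be varied freely, and the universal space is regular by \cite[Section 3.2]{MS}. Since $H$ does not enter the equation for spheres, the third universal space is regular as well.

The Sard--Smale theorem, applied over each open simplex, completes the proof. Small perturbations preserve the inequality $\kappa<c$.
\end{proof}

\subsection{Allowable chains}

\begin{defin}
A normalised $k$-chain $z$ in $\cD^c(\va,\vb)$ is \emph{allowable} if $z$ is a chain in $\cG_k$ and $\partial z$ is a chain in $\cG_{k-1}$.
\end{defin}

Allowable chains form a subcomplex. Composition and disjoint union send $\cG_l\times\cG_k$ to $\cG_{k+l}$, so allowable chains are closed under the corresponding shuffle products.

\begin{lem}\label{lem:allowable}
We have $H_j(\cD^c(\va,\vb),\cG_k)=0$ for $j\le k$. The inclusion of allowable chains into all chains is a quasi-isomorphism.
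\end{lem}

\begin{proof}
A relative $j$-cycle is carried by a pair $(P,P')$ with $\dim P\le j$ and $\dim P'\le j-1$, where $P'$ maps to $\cG_k$. Extend the family over $P\times[0,1]$ by \eqref{eq:shrink}, and apply Lemma \ref{lem:generic} relative to $P\times\{0\}$. The open simplices of $P'\times(0,1]\cup P\times\{1\}$ are now regular and of dimension at most $k$. So $P'\times[0,1]\cup P\times\{1\}$ maps to $\cG_k$, and the relative class vanishes.

By definition, the $k$th homology of the allowable complex is the image of $H_k(\cG_k)\to H_k(\cG_{k+1})$. By the first statement, the source surjects onto $H_k(\cD^c(\va,\vb))$, and the target maps isomorphically to it.
\end{proof}

\begin{prop}\label{prop:Phi}
There is an additive, $G$-equivariant assignment of a map $\Phi(z):CF(\va)\to T^{-c}CF(\vb)$ to each allowable chain $z$ in $\cD^c(\va,\vb)$. It is compatible with increasing $c$, agrees with $\#$ on regular chains, and satisfies
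\[ \Phi(\partial z)=[d,\Phi(z)],\qquad \Phi(z'\circ z)=\Phi(z')\Phi(z),\qquad \Phi(z'\sqcup z)=\Phi(z')\otimes\Phi(z). \]
\end{prop}

\begin{proof}
Fix $E$, and write $\equiv$ for equality modulo powers $T^\lambda$ with $\lambda>E$.

\emph{Approximation.} Consider a family over a finite complex, which is already regular on a subcomplex $P_0$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. For small $\tau>0$, replacing each $r$ by $r+\tau\chi(r/\tau)$ makes the family unbroken, and changes nothing over $P_0$. Lemma \ref{lem:generic} then makes it regular. Both changes are arbitrarily small and are realised by linear homotopies. So finitely many prescribed conditions of being $(j,E)$-good persist throughout.

\emph{Definition.} By approximation, every class in $H_k(\cG_{k,E},\cG_{k-1,E})$ is represented by a regular chain. Suppose that a regular chain $z$ represents zero. Then $z=\partial y+x$, with $y$ in $\cG_{k,E}$ and $x$ in $\cG_{k-1,E}$. Approximating relative to the simplices of $z$, we may assume that $y$ and $x$ are regular. Goodness gives $\#y\equiv0$ and $\#x\equiv0$, so $\#z\equiv0$ by \eqref{eq:count}.

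Thus $\#$ induces a homomorphism on $H_k(\cG_{k,E},\cG_{k-1,E})$, with values in maps modulo $\equiv$. An allowable chain defines a class in this group for every $E$. The resulting values are compatible as $E\to\infty$, and $\Phi(z)$ is their limit. By \eqref{eq:energy}, all exponents are at least $-c$. Equivariance and compatibility with $c$ are immediate.

\emph{Differential.} Approximate an allowable $k$-chain $z$ by a regular chain $\tilde z$, keeping the simplices of $z$ in $\cG_{k,E}$ and those of $\partial z$ in $\cG_{k-1,E}$. Then
\[ \Phi(\partial z)\equiv\#\partial\tilde z=[d,\#\tilde z]\equiv[d,\Phi(z)]. \]

\emph{Products.} Let $z$ and $z'$ have degrees $k$ and $l$, and lie in $\cD^c$ and $\cD^{c'}$. Put $E'=E+c+c'$. If a stable solution on a composite has energy at most $E$, then by \eqref{eq:energy} both of its parts have energy at most $E'$. So composition sends $\cG_{j,E'}\times\cG_{i,E'}$ to $\cG_{i+j,E}$, and induces a pairing on the relative homology groups above. We may therefore assume that $z$ and $z'$ are regular simplices.

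Their composite is a family over $\Delta^l\times\Delta^k$. Its stable solutions of index $-k-l$ are exactly the pairs of solutions counted by $\#z'$ and $\#z$. Replace $r=0$ on the new seams by a small positive constant; this preserves the relative class. By compactness and gluing, the stable solutions of index $-k-l$ and energy at most $E$ are now regular, and are in signed bijection with the pairs of total energy at most $E$.

These finitely many solutions lie over interior points. Precompose the family with a small diffeomorphism, supported in the interior, which moves those points off the walls of the shuffle triangulation. A sufficiently small perturbation to a regular chain then leaves the count unchanged. Hence $\Phi(z'\circ z)\equiv\Phi(z')\Phi(z)$. The argument for disjoint unions is the same, with no gluing.
\end{proof}

\subsection{The dg category}
We shall need $\pi$ to be surjective on chains, which we arrange by passing to a path space. Let $\widetilde\cD^c(\va,\vb)$ have as simplices the pairs $(\sigma,\gamma)$, where $\sigma$ is a $d$-simplex of $\cD^c(\va,\vb)$ and $\gamma:\Delta^d\times[0,1]\to\cM(p,q)$ is a homotopy starting at $\pi(\sigma)$. Paths are composed pointwise using the PROP structure of $\cM$, and we set $\pi(\sigma,\gamma)=\gamma(\cdot,1)$. Goodness and $\Phi$ are pulled back from $\sigma$.

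Shrinking the paths retracts $\widetilde\cD^c$ onto $\cD^c$, preserving every $\cG_k$. So Lemma \ref{lem:allowable} holds for $\widetilde\cD^c$.

Let $\cF^c(\va,\vb)$ be the complex of allowable chains in $\widetilde\cD^c(\va,\vb)$, and put $\cF=\bigcup_c\cF^c$. Let $\cC(a,b)\subset\cF^0(a,b)$ consist of the allowable chains of straight simplices with constant paths. Let $\epsilon:\cC(a,b)\to\bZ$ be the augmentation, and let $\cC_K$ be the full subcategory of $\cC$ on $\cO_K$.

\begin{prop}\label{prop:package}
\leavevmode
\begin{enumerate}
\item $\cF$ is a filtered symmetric monoidal dg category with an action of $G$. The functors $\Phi$ and $\pi:\cF\to\cP$ are symmetric monoidal; $\Phi$ is equivariant and $\pi$ is invariant. For $z\in\cF^c$, the map $T^c\Phi(z)$ is defined over $\Lz$.
\item $\cC$ is a $G$-invariant subcategory of $\cF^0$, whose morphism complexes are degreewise free. On it, $\pi=\epsilon\cdot\id$. It contains the $\nu_n$, and $\Phi(\nu_n)$ is the continuation map.
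\item For $a\in\cO_K$ and $n\gg0$, the map $\epsilon:\cC(a,b_n)\to\bZ$ is a quasi-isomorphism.
\item Let $\va\in\cO_K^p$ and $q\ge1$, with $c>0$ or $p\ge1$. For $n\gg0$, the map $\pi:\cF^c(\va,b_n^q)\to\cP(p,q)$ is a surjective quasi-isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Proposition \ref{prop:Phi}, since the shuffle product is associative and commutative. Part (2) holds by construction, because subgroups of free abelian groups are free.

The homotopies in Lemma \ref{lem:allowable} preserve straightness. That lemma and Proposition \ref{prop:contract} therefore give the quasi-isomorphisms in (3) and (4).

For surjectivity, let $s$ be a simplex of $\cM(p,q)$. By the same two results, there is a $0$-good vertex $x$ with $\pi(x)$ in the path component of $s$. Choose a homotopy $\gamma$ from the constant map at $\pi(x)$ to $s$. Paired with the constant simplex at $x$, it defines a lift of $s$. This lift is $0$-good, hence allowable.
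\end{proof}

\section{The field theory of a compact subset}\label{sec:algebra}

\subsection{The chain complex}
For a dg functor $V$ from $\cC_K$ to complexes, consider the bar construction
\[ B_K(V)=\bigoplus_{m\ge0}\ \bigoplus_{a_0,\dots,a_m\in\cO_K}\cC(a_{m-1},a_m)\otimes\cdots\otimes\cC(a_0,a_1)\otimes V(a_0)[m]. \]
Its face maps apply $\epsilon$ to the leftmost factor, compose adjacent factors, or act on $V$.

\begin{defin}
$SC(K)$ is the completion of $X_K=B_K(CF)$, where $\cC$ acts on $CF$ through $\Phi$.
\end{defin}

If $K\subset K'$, then $\cO_{K'}\subset\cO_K$, and the restriction map is induced by the inclusion $X_{K'}\subset X_K$. An element $\psi\in G$ maps $X_K$ isomorphically onto $X_{\psi K}$.

There is a natural map $\tel V(b_n)\to B_K(V)$. It includes $V(b_n)$ in the summand with $m=0$, and sends an element $x$ of the shifted copy of $V(b_n)$ to $\nu_n\otimes x$.

\begin{lem}\label{lem:cofinal}
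This map is a chain homotopy equivalence for every $V$.
\end{lem}

\begin{proof}
It is obtained by applying $-\otimes_{\cC_K}V$ to the map of right $\cC_K$-modules
\[ \bigl(a\mapsto\tel\,\cC(a,b_n)\bigr)\longrightarrow\bigl(a\mapsto B_K(\cC(a,-))\bigr). \]
Both modules are semi-free. Both map quasi-isomorphically to the constant module $\bZ$: the first by Proposition \ref{prop:package}(3), and the second by the usual contraction of the bar complex. A quasi-isomorphism of semi-free modules is a homotopy equivalence, and tensoring with $V$ preserves homotopy equivalences.
\end{proof}

\subsection{The universal complex}
We now form the same bar construction before applying $\Phi$. Choose homogeneous bases of the complexes $\cC(a,b)$. They can be chosen $G$-equivariantly, since $G$ acts freely on objects.

A \emph{word} $v$ is a sequence of $m\ge0$ composable basis elements $a_0\to\cdots\to a_m$. Put $s(v)=a_0$ and $L(v)=\bigcap L_{a_i}$, and let $|v|$ be $m$ plus the sum of the degrees of the basis elements. For a tuple $\vv$ of words, let $s(\vv)$ be the sequence of sources, $L(\vv)$ the intersection of the sets $L(v_i)$, and $|\vv|$ the sum of the degrees. For the empty tuple, $L(\vv)=M$.

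Formal direct sums of shifted objects of $\cF$, with column-finite matrices as morphisms and with twisted differentials, form a symmetric monoidal dg category. The functors $\Phi$ and $\pi$ extend to these twisted complexes. The bar differential makes
\[ Y_K=\bigoplus_{v:\,K\subset L(v)}s(v)[|v|] \]
into a twisted complex, with $\Phi(Y_K)=X_K\otimes\Lambda$. Each $Y_K$ is a subcomplex of $Y:=Y_\emptyset$.

For a sequence $\va$ of objects, the morphisms from $\va$ to $Y_K^{\otimes q}$ with entries in $\cF^c$ form a complex
\[ \cY^c_K(\va,q)=\bigoplus_{\vv:\,K\subset L(\vv)}\vv\otimes\cF^c(\va,s(\vv)), \]
where $\vv$ ranges over $q$-tuples of words. Let $\epsilon(\vv)$ be $1$ if every word in $\vv$ has $m=0$, and $0$ otherwise. If $\va$ has length $p$, define
\[ \theta:\cY^c_K(\va,q)\to\cP(p,q),\qquad \theta(\vv\otimes z)=\epsilon(\vv)\,\pi(z). \]
This is a chain map, because $\pi=\epsilon\cdot\id$ on $\cC$. It is compatible with tensor products, with permutations, and with precomposition by morphisms of $\cF$.

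\begin{lem}\label{lem:theta}
If $\va\in\cO_K^p$, and $c>0$ or $p\ge1$, then $\theta$ is a surjective quasi-isomorphism.
\end{lem}

\begin{proof}
For $q=0$, both sides are $\bZ$ if $p=0$, and vanish otherwise. For $q\geq1$, the source is obtained by applying $B_K$ in each of the $q$ variables of $\cF^c(\va,(-,\dots,-))$. Apply Lemma \ref{lem:cofinal} in each variable. The diagonal is cofinal in $\mathbb N^q$, so the homology of the source is $\varinjlim_nH_*(\cF^c(\va,b_n^q))$. On the subcomplex $\cF^c(\va,b_n^q)$, the map $\theta$ is $\pi$. The result follows from Proposition \ref{prop:package}(4).
\end{proof}

\subsection{The PROP of natural operations}
A morphism $e:Y^{\otimes p}\to Y^{\otimes q}$ is determined by its columns $e(\vv)$, indexed by $p$-tuples of words.

\begin{defin}\label{def:E}
The complex $\cE^c(p,q)$ consists of the morphisms $e:Y^{\otimes p}\to Y^{\otimes q}$ such that
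\begin{enumerate}
\item $e(\vv)\in\cY^c_{L(\vv)}(s(\vv),q)$ for all $\vv$, and
\item there is a chain $\mu(e)\in\cP(p,q)$ with $\theta(e(\vv))=\epsilon(\vv)\mu(e)$ for all $\vv$.
\end{enumerate}
We truncate it by keeping the elements of positive homological degree and the cycles of degree $0$.
\end{defin}

Condition (1) says that $e$ has entries in $\cF^c$ and maps $Y_K^{\otimes p}$ to $Y_K^{\otimes q}$ for every $K$. Condition (2) says that $\theta\circ e=\mu(e)\circ\theta$, and it determines $\mu(e)$.

In this form, both conditions are visibly preserved by differentials, composition, tensor products and permutations, with $c$ additive. Thus $\cE=\bigcup_c\cE^c$ is a sub-PROP of the endomorphism PROP of $Y$, and $\mu$ is a map of PROPs. The group $G$ acts on $\cE$ by conjugation, and $\mu$ is invariant.

\subsection{Proof of Theorem \ref{thm:main}}
To prove (1), assume that $c>0$ or $p\ge1$. Let $k\ge0$, let $e'\in\cE^c(p,q)$ be a cycle of degree $k-1$, and let $\zeta\in\cP(p,q)$ be a $k$-chain with $\partial\zeta=\mu(e')$. When $k=0$, we take $e'=0$. It suffices to find $e\in\cE^c(p,q)$ with $\partial e=e'$ and $\mu(e)=\zeta$, since this lifting property characterises surjective quasi-isomorphisms.

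We construct $e(\vv)$ by induction on $|\vv|$. The equations to solve are
\begin{equation}\label{eq:step}
d\,e(\vv)=\xi:=e'(\vv)+(-1)^ke(d\vv),\qquad \theta(e(\vv))=\epsilon(\vv)\zeta .
\end{equation}
The differential $d\vv$ is a finite sum of terms $\vv\,'\otimes z$, with $|\vv\,'|<|\vv|$, $L(\vv\,')\supset L(\vv)$ and $z\in\cF^0$. So $\xi$ is already defined, and lies in $\cY^c_{L(\vv)}(s(\vv),q)$.

The inductive hypothesis gives
\[ d\xi=(-1)^{k-1}e'(d\vv)+(-1)^ke'(d\vv)=0. \]
It also gives $\theta(e(d\vv))=\zeta\circ\theta(d\vv)$. This vanishes, because $\theta(\vv)=\epsilon(\vv)\id$ is a cycle. Hence $\theta(\xi)=\epsilon(\vv)\partial\zeta$.

The entries of $s(\vv)$ belong to $\cO_{L(\vv)}$. We can therefore apply Lemma \ref{lem:theta} with $K=L(\vv)$, and obtain a solution of \eqref{eq:step}. This completes the induction.

If $p\ge1$, then $G$ acts freely on $p$-tuples of words, preserving $|\vv|$. When $e'$ is invariant, we solve \eqref{eq:step} for one tuple in each orbit and extend equivariantly. The resulting $e$ is invariant. This proves (1).

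Applying $\Phi$ gives an action of $\cE$ on $X_K\otimes\Lambda$. For $e\in\cE^c(p,q)$, the map $T^c\Phi(e)$ sends $X_K^{\otimes p}$ to $X_K^{\otimes q}$ and is $\Lz$-linear, so it extends to completions. This proves (2).

The action on $X_K$ is the restriction of the action on $X_\emptyset$, and $\Phi$ is equivariant. This proves (3). Finally, (4) is Lemma \ref{lem:cofinal} for $V=CF$, since completion preserves homotopy equivalences. \qed

\subsection{Comparison with Floer-theoretic operations}
For $a\in\cO_K$, let $\iota:CF(a)\to SC(K)$ be the inclusion given by the word with $m=0$.

\begin{prop}\label{prop:counts}
Let $\va\in\cO_K^p$ and $\vb\in\cO_K^q$, with $c>0$ or $p\ge1$. Let $z$ be a regular cycle in $\cD^c(\va,\vb)$, and let $e\in\cE^c(p,q)$ be a cycle with $\mu(e)$ homologous to $\pi(z)$. Then $T^ce\circ\iota^{\otimes p}$ and $\iota^{\otimes q}\circ T^c\#z$ are chain homotopic over $\Lz$.
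\end{prop}

\begin{proof}
Regard $\va$ and $\vb$ as tuples of words with $m=0$. Then $e(\va)$ and $\vb\otimes z$ are cycles in $\cY^c_K(\va,q)$, with homologous images under $\theta$. They are homologous by Lemma \ref{lem:theta}. Now apply $T^c\Phi$.
\end{proof}

\section{Rectification and optimality}\label{sec:further}

\begin{proof}[Proof of Corollary \ref{cor:operad}]
Let $\cP_1$ be the operad $\{\cP(p,1)\}_{p\ge1}$. Choose a cellular operad $\cQ$, without arity $0$, with a quasi-isomorphism to $\{\cE^0(p,1)^G\}_{p\ge1}$. Each $X_K$ is then a $\cQ$-algebra, strictly functorially in $K$ and $G$.

An automorphism of a connected framed curve which fixes the output and its tangent ray is trivial. So $S_p$ acts freely on $\cM(p,1)$. Hence $\cQ(p)\to\cP_1(p)$ is a quasi-isomorphism of bounded below complexes of free $\bZ[S_p]$-modules, and is therefore an equivariant homotopy equivalence.

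Consider the natural maps of monadic bar constructions
\[ X_K\longleftarrow B(\cQ,\cQ,X_K)\longrightarrow B(\cP_1,\cQ,X_K). \]
The first is a homotopy equivalence, by the extra degeneracy. The second is a homotopy equivalence in each simplicial degree, hence a quasi-isomorphism on realisations.

All three complexes are degreewise free over $\Lz$. The two maps therefore remain quasi-isomorphisms modulo each power of $T$, and so after completion. The shuffle product makes the last complex a $\cP_1$-algebra, as in \cite[Section 4]{AGV}. Its completion is the required model.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Varolgunes \cite{Var} shows that $SH^*_M(M)\cong H^*(M)\otimes\Lambda_{>0}$. Denote this module by $A$.

An action as in (1) would give a $\Lz$-bilinear product on $A$ with a unit $1$, coming from the pair of pants and the disc. Every element of $A$ is divisible by some positive power of $T$, so $1=T^\varepsilon y$ for some $\varepsilon>0$ and $y\in A$. Then $A=T^\varepsilon A$, which is false.

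For (2), choose an acceleration datum for the empty set whose continuation data have $\kappa\le-1$. The sum $\nu$ of its continuation maps is divisible by $T$, so $\id-\nu$ is invertible on the completed direct sum of the Floer complexes. The completed telescope is the cone of this map, and is thus contractible. By Theorem \ref{thm:main}(4), so is $SC(\emptyset)$.

Since $\tr_M$ factors through $SC(\emptyset)$, it is null-homotopic. The counit relation then makes the identity of $SC(M)\otimes\Lambda$ null-homotopic. This contradicts $A\otimes\Lambda\ne0$.
\end{proof}

\appendix
\section{Liouville manifolds}\label{sec:liouville}

Let $M$ be the completion of a Liouville domain, with radial coordinate $\rho$. Its symplectic cochains over $\Bbbk$ are the uncompleted telescope of the Floer complexes of Hamiltonians which are linear at infinity, with slopes increasing to $\infty$.

\begin{thm}
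There is a dg PROP $\cE$ with a surjective quasi-isomorphism to $\cP$, which acts on a complex homotopy equivalent to the symplectic cochains of $M$ over $\Bbbk$.
\end{thm}

\begin{proof}
Fix a cylindrical almost complex structure $J_\infty$ of contact type. Let $\cJ$ consist of the compatible structures which agree with it outside a compact set, and take $K=\emptyset$ and $G$ trivial.

Require the Hamiltonian of each object to be $\lambda\rho+\text{const}$ at infinity, where $\lambda>0$ is not a Reeb period. Require each simplex of data to satisfy, outside one compact subset of $M$,
\[ J=J_\infty,\qquad H=f(z)\rho+g(z),\qquad d(f\alpha)\ge0 . \]
The defect $\kappa$ is then finite. There are no sphere bubbles, and the integrated maximum principle \cite[Lemma 7.2]{AS} confines the solutions over a finite complex to a compact set. Three further points need attention.

First, take $h$ and the $h_m$ to be linear at infinity. After adding constants, which does not change Floer's equation, a given sequence of Hamiltonians is increasing and cofinal, and its continuation data have $\kappa<0$. We choose weights as before.

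Second, in Proposition \ref{prop:contract} the inequalities $H_{a_i}\le w_{a_i}h$ and $w_nh-\varepsilon\le H_n$ imply the corresponding inequalities of slopes. So $H^\eta$ satisfies $d(f\alpha)\ge0$ for every admissible $\alpha$. This condition is convex in $H$ for fixed $\alpha$, so the homotopies in that proof are still allowed.

Third, in Lemma \ref{lem:generic} we perturb inside a compact region $\{\rho\le\rho_1\}$, chosen so that its interior contains all unperturbed solutions and the data are standard outside it. By exactness, the energy of a solution is determined by its asymptotic orbits, and is therefore uniformly bounded. By the maximum principle and compactness, the solutions for small perturbations stay in the interior of the region. The transversality argument is thus unchanged.

Proposition \ref{prop:package} follows. By exactness, each matrix entry of $\Phi$ is a finite sum, so we can set $T=1$. Section \ref{sec:algebra} then applies without completion, and gives an action of $\cE=\bigcup_c\cE^c$ on $B_\emptyset(CF)$. Lemma \ref{lem:cofinal} compares this complex with the telescope.
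\end{proof}

\end{document}
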